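\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ent}{Ent}

\title[Entropy dissipation for the linear Boltzmann operator: a short proof]
{A short proof of the entropy dissipation inequality for the linear Boltzmann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
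We give a short, self-contained proof of the theorem of Bisi, Ca\~nizo and
Lods that the entropy dissipation of the linear Boltzmann operator controls the
relative entropy linearly. For Maxwellian kernels we observe that a collision
with the background has the same law as a random turn of the velocity followed
by an Ornstein--Uhlenbeck step. The optimal constant then follows from Jensen's
inequality, with no use of Fisher information. Hard potentials are reduced to
this case by Chebyshev's inequality for monotone functions of one variable,
which gives an explicit constant independent of the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and the main result}

A particle moving through a gas at equilibrium forgets its initial velocity, and
relative entropy is a natural measure of how fast it does so. Let $d\geq2$, and
let the gas have the Maxwellian distribution
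\[
 M(v)=(2\pi\theta)^{-d/2}\exp\Big(-\frac{|v-u_0|^2}{2\theta}\Big),
 \qquad u_0\in\R^d,\quad\theta>0 .
\]
The velocity density $f$ of the particle obeys the linear Boltzmann equation
\begin{equation}\label{eq:LB}
 \partial_tf(v)=\int_{\R^d}\int_{\Sp^{d-1}}B(|q|,\xi)
 \big(f(v')M(v_*')-f(v)M(v_*)\big)\dd n\dd v_*,
\end{equation}
where $B\geq0$ is the collision kernel and
\[
 q=v-v_*,\qquad \xi=\frac{|q\cdot n|}{|q|},\qquad
 v'=v-(q\cdot n)n,\qquad v_*'=v_*+(q\cdot n)n .
\]
Write $h=f/M$. Along \eqref{eq:LB} the \emph{relative entropy}
$\HH(f|M)=\int f\log h\dd v$ decreases at a rate given by the \emph{entropy
dissipation}
\begin{equation}\label{eq:D}
 \D_B(f)=\frac12\int_{\R^d}\int_{\R^d}\int_{\Sp^{d-1}}
 B(|q|,\xi)\,M(v)M(v_*)\,\Psi\big(h(v),h(v')\big)\dd n\dd v_*\dd v .
\end{equation}
Here $\Psi(x,y)=(x-y)(\log x-\log y)$, with $\Psi(0,0)=0$ and
$\Psi(x,0)=\Psi(0,x)=\infty$ for $x>0$. Both functionals are defined, with
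values in $[0,\infty]$, for every probability density $f$. An inequality
$\D_B\geq\lambda\HH$ is the linear counterpart of Cercignani's conjecture, and
it makes the entropy decay like $e^{-\lambda t}$.

We consider two families of kernels. A \emph{normalized Maxwellian kernel} is a
measurable function $B=b(\xi)\geq0$ with $\int_{\Sp^{d-1}}b(\xi)\dd n=1$. For
such a kernel we set
\[
 \gamma_b=\int_{\Sp^{d-1}}\xi^2\,b(\xi)\dd n\in(0,1);
\]
neither integral depends on $q$. A \emph{hard-potential kernel} is
$B=c_d|q|^\gamma\xi^{d-2}$, where $\gamma>0$ and $c_d$ is chosen so that
$c_d\xi^{d-2}$ is normalized. Hard spheres correspond to $d=3$, $\gamma=1$. We
also put
\begin{equation}\label{eq:m}
 m_\gamma=\sqrt{\frac2\pi}\int_0^\infty r^\gamma e^{-r^2/2}\dd r
 =\frac{2^{\gamma/2}}{\sqrt\pi}\,\Gamma\Big(\frac{\gamma+1}2\Big).
\end{equation}

\begin{theo}\label{main}
Every probability density $f\in L^1(\R^d)$ satisfies
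\[
 \D_B(f)\geq\lambda\,\HH(f|M),
\]
where $\lambda=\gamma_b$ if $B=b(\xi)$ is a normalized Maxwellian kernel, and
$\lambda=\frac12m_\gamma\theta^{\gamma/2}$ if $B$ is a hard-potential kernel.
\end{theo}

This is the main theorem of Bisi, Ca\~nizo and Lods \cite[Theorem 1.1]{BCL},
with the constant for hard potentials now in closed form. No moment, regularity
or finite entropy is required of $f$. Our purpose is to give a simpler proof.

\subsection{Link to earlier work}

The proof in \cite{BCL} is the only one we know in this generality. For
Maxwellian kernels it starts from an inequality of Matthes and Toscani \cite{MT}
for the Fisher information of the bilinear gain operator, which extends one of
Villani \cite{V}. That inequality is integrated along the Fokker--Planck flow,
using the commutation of the flow with the gain operator, and is then combined
with a computation of the energy. Hard potentials are compared with Maxwellian
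kernels through Carleman's representation and estimates of Gaussian integrals
over several regions. The result was later applied to soft potentials in
\cite{CEL}.

We keep two ideas from \cite{BCL}. One is to bound the dissipation by the
entropy lost in a single collision. The other is to treat hard potentials by
comparison, a strategy that goes back to \cite{BM,LMT}.

Our treatment of Maxwellian kernels is closest to the work of Bonetto, Loss and
Vaidyanathan \cite{BLV} on Kac's one-dimensional model. There a collision with
the thermostat is directly an average of Ornstein--Uhlenbeck steps, and the
entropy decay is deduced from that of the Ornstein--Uhlenbeck semigroup. See
\cite{BGLR} for three-dimensional collisions with a uniform cross section, and
\cite{Hau} for a Fisher information approach to multidimensional Kac models.

\subsection{Outline of the proof}

The substitution $v\mapsto u_0+\sqrt\theta\,v$, made in both velocities,
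respects the collision rule and preserves $\xi$ and $\HH$. It multiplies
$|q|^\gamma$ by $\theta^{\gamma/2}$. \emph{We therefore assume $u_0=0$ and
$\theta=1$ in all proofs.} A \emph{Gaussian} will mean a random vector with
density $M$, and $Z$ will denote one that is independent of everything else. The
symbol $\sim$ means equality in law.

For a general $b$ the law of $n$ depends on the velocities, so the argument of
\cite{BLV} does not apply as it stands. We show that nevertheless, for fixed $v$
and $\xi$ and a Gaussian partner $v_*$,
\begin{equation}\label{eq:key}
 v'\sim\sqrt{1-\xi^2}\;Tv+\xi Z,
\end{equation}
where $T$ turns $v$ through the angle $\arcsin\xi$ in a random direction. The
turn preserves $M$, and the remaining step removes at least a fraction $\xi^2$
of the entropy. Averaging over $\xi$ gives $\gamma_b$.

For hard potentials we note that the part of $v_*$ orthogonal to $n$ has no
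effect on $v'$. Integrating it out in polar coordinates leaves two nondecreasing
functions of the radius, and these are positively correlated.

Apart from basic facts of integration, we use only Jensen's inequality and the
fact that a law on $\R^d$ is determined by its one-dimensional projections.

\subsection{Plan of the paper}

Section \ref{sec:max} proves Theorem \ref{main} for Maxwellian kernels, and
Section \ref{sec:hard} proves it for hard potentials. The remarks and examples
are not needed for the proof.

\section{The inequality for Maxwellian kernels}\label{sec:max}

\begin{theo}\label{th:max}
If $b$ is a normalized Maxwellian kernel, then
$\D_b(f)\geq\gamma_b\,\HH(f|M)$ for every probability density $f$.
\end{theo}

The proof follows two lemmas, the first of which is \eqref{eq:key}. Fix
$\xi\in(0,1)$ and let $c=\sqrt{1-\xi^2}$. For $x\in\R^d\setminus\{0\}$ define
the random vector
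\[
 Tx=c\,x+\xi|x|\,e,\qquad e\text{ uniform on the unit sphere of }x^\perp,
\]
and let $T0=0$. Given $x$, the vector $e$ is drawn independently of all other
variables. Note that $|Tx|=|x|$ and $x\cdot Tx=c|x|^2$.

\begin{lemma}[Law of a collision]\label{lem:law}
Fix $v\in\R^d$ and let $v_*$ be Gaussian. Given $v_*$, let $n$ be uniform among
the unit vectors with $|q\cdot n|=\xi|q|$. Then $v'\sim c\,Tv+\xi Z$.
\end{lemma}

\begin{proof}
Let $\eta$ be one coordinate of a uniform point of $\Sp^{d-2}$. For fixed
$k,x\in\R^d$, splitting $k$ along $x$ and $x^\perp$ gives
$k\cdot Tx\sim c\,k\cdot x+\xi\eta\sqrt{|k|^2|x|^2-(k\cdot x)^2}$. This
expression is symmetric in $k$ and $x$, so
\begin{equation}\label{eq:swap}
 k\cdot Tx\sim x\cdot Tk .
\end{equation}
Since $n$ and $-n$ give the same $v'$, we may take $n=\xi q/|q|-c\,e$ with $e$
uniform on the unit sphere of $q^\perp$. Then
\[
 v'=v_*+q-(q\cdot n)n=v_*+c^2q+c\,\xi|q|\,e=v_*+c\,Tq .
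\]
Fix $k\in\R^d$ and apply \eqref{eq:swap} conditionally on $v_*$:
\[
 k\cdot v'\sim k\cdot v_*+c\,(v-v_*)\cdot Tk
 =c\,v\cdot Tk+(k-c\,Tk)\cdot v_* .
\]
Here $Tk$ is independent of $v_*$, and
$|k-c\,Tk|^2=(1-2c^2+c^2)|k|^2=\xi^2|k|^2$. Given $Tk$, the last term therefore
has the law of $\xi\,k\cdot Z$. Using \eqref{eq:swap} once more,
\[
 k\cdot v'\sim c\,v\cdot Tk+\xi\,k\cdot Z\sim k\cdot(c\,Tv+\xi Z).
\]
Since $k$ is arbitrary, the two vectors have the same law.
\end{proof}

\begin{rem}
The exchange \eqref{eq:swap} is the one behind Bobylev's formula for the Fourier
transform of the gain operator \cite{Bob}. Lemma \ref{lem:law} amounts to that
formula with one Gaussian argument, translated back to velocity space by a second
exchange.
\end{rem}

For a positive random variable $X$ let $\Ent X=\E[X\log X]-\E X\log\E X$, so
that $\HH(f|M)=\Ent h(Z)$. For $t\in[0,1]$ define the Ornstein--Uhlenbeck step
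\[
 U_th(x)=\E\,h\big(\sqrt t\,x+\sqrt{1-t}\,Z\big),
\]
which preserves the mean $\E h(Z)$. The next lemma is classical: it is a form of
the Stam--Gross inequality \cite{Stam,Gross}. We include a proof, which is the
familiar argument for exchangeable variables behind Han's inequalities
\cite{Han}.

\begin{lemma}\label{lem:OU}
If $h$ is measurable and bounded between two positive constants, then
\[
 \Ent U_th(Z)\leq t\,\Ent h(Z),\qquad 0\leq t\leq1 .
\]
\end{lemma}

\begin{proof}
Call the left side $u(t)$. Take independent Gaussians $Z_1,\dots,Z_N$ and set
\[
 F_j=\E\Big[h\Big(\frac{Z_1+\dots+Z_N}{\sqrt N}\Big)\Bigm|Z_1,\dots,Z_j\Big],
 \qquad 0\leq j\leq N .
\]
Then $F_j\sim U_{j/N}h(Z)$, and since $(F_j)$ is a martingale,
\[
 u\Big(\frac{j+1}N\Big)-u\Big(\frac jN\Big)
 =\E\Big[F_{j+1}\log\frac{F_{j+1}}{F_j}\Big].
\]
For $1\leq j<N$, averaging the pair $(F_{j+1},F_j)$ over $Z_1$ produces, by
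symmetry, a pair with the law of $(F_j,F_{j-1})$. The function
$(x,y)\mapsto x\log(x/y)$ is convex, so by Jensen's inequality each increment is
at least the preceding one. As $u(0)=0$, this gives $u(t)\leq t\,u(1)$ for
$t=j/N$, hence for all rational $t$. Finally, $u$ is nondecreasing, by
$U_{st}=U_sU_t$ and Jensen's inequality, so the bound holds for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
Draw $(v,v_*,n)$ with the probability density $b(\xi)M(v)M(v_*)$. Then $v$,
$v_*$ and $\xi$ are independent, $v$ and $v_*$ are Gaussian, and
$\E\xi^2=\gamma_b$. Given these three variables, $n$ is distributed as in Lemma
\ref{lem:law}. We must show that
\begin{equation}\label{eq:goal}
 \tfrac12\,\E\,\Psi\big(h(v),h(v')\big)\geq\gamma_b\Ent h(Z).
\end{equation}

Suppose first that $h$ is bounded between two positive constants, with any mean
$a=\E h(Z)$. For each $n$ the map $(v,v_*)\mapsto(v',v_*')$ is an orthogonal
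involution that preserves $\xi$. Hence $(v,v')\sim(v',v)$, and
\begin{equation}\label{eq:sym}
 \tfrac12\,\E\,\Psi\big(h(v),h(v')\big)
 =\E[h(v)\log h(v)]-\E[h(v')\log h(v)] .
\end{equation}
Let $\E_\xi$ denote expectation given $\xi$, and put $X=(U_{1-\xi^2}h)(Tv)$.
Given $\xi$, the vector $Tv$ is Gaussian, because $|Tv|=|v|$ and its law is
rotation invariant. In particular $\E_\xi X=a=\E_\xi h(v)$. We use in turn Lemma
\ref{lem:law}, the inequality $x\log y\leq x\log x-x+y$, and Lemma \ref{lem:OU}:
\[
 \E_\xi[h(v')\log h(v)]=\E_\xi[X\log h(v)]\leq\E_\xi[X\log X]
 \leq(1-\xi^2)\Ent h(Z)+a\log a .
\]
Averaging over $\xi$ and inserting the result in \eqref{eq:sym} gives
\eqref{eq:goal}.

For a general $h=f/M$, apply \eqref{eq:goal} to
$h_j=\min\{\max\{h,1/j\},j\}$. This truncation does not increase
$\Psi(h(v),h(v'))$, so $\D_b(f)\geq\gamma_b\Ent h_j(Z)$. We have
$\E h_j(Z)\to1$ by dominated convergence, and $x\log x$ is bounded below.
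Fatou's lemma thus gives $\liminf_j\Ent h_j(Z)\geq\HH(f|M)$.
\end{proof}

\begin{rem}
The constant $\gamma_b$ is optimal. Lemma \ref{lem:law} gives
$\E[|v'|^2\mid v]=(1-\gamma_b)|v|^2+\gamma_bd$. For the centered Maxwellian $f$
of temperature $\tau>1$, the function $\log h$ is quadratic, and one finds
\[
 \D_b(f)=\frac d2\,\gamma_b\,\frac{(\tau-1)^2}{\tau},\qquad
 \HH(f|M)=\frac d2\,(\tau-1-\log\tau).
\]
The ratio tends to $\gamma_b$ as $\tau\to\infty$.
\end{rem}

\section{The inequality for hard potentials}\label{sec:hard}

\subsection{Comparing the dissipations}

We need the following estimate only for $b=c_d\xi^{d-2}$, but the same proof
allows other angular factors.

\begin{propo}[Comparison]\label{prop:comp}
Let $\gamma>0$ and $B=|q|^\gamma b(\xi)$, where $b\geq0$ and $b(\xi)/\xi^{d-2}$
is nonincreasing on $(0,1]$. Then, for every probability density $f$,
\[
 \D_B(f)\geq m_\gamma\theta^{\gamma/2}\,\D_b(f).
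\]
\end{propo}

\begin{proof}
Recall that we may take $u_0=0$ and $\theta=1$. In \eqref{eq:D} fix $n$, $v$ and
$v_*\cdot n$. This determines $v'$, hence the factor $\Psi$, and also
$s=|q\cdot n|$, which is positive almost everywhere. Let $\bar v$ and $\bar v_*$
be the projections of $v$ and $v_*$ on $n^\perp$. It is enough to prove
\begin{equation}\label{eq:fibre}
 \int_{n^\perp}|q|^\gamma\,b(\xi)\,e^{-|\bar v_*|^2/2}\dd\bar v_*
 \geq m_\gamma\int_{n^\perp}b(\xi)\,e^{-|\bar v_*|^2/2}\dd\bar v_* .
\end{equation}
Write $\bar v_*=\bar v-r\omega$, with $r>0$ and $\omega$ in the unit sphere
$\Sp^{d-2}$ of $n^\perp$. Then $|q|=\sqrt{s^2+r^2}\geq r$ and
$\xi=s/\sqrt{s^2+r^2}$. After cancelling $e^{-|\bar v|^2/2}$ and symmetrizing in
$\pm\omega$, we see that \eqref{eq:fibre} follows from
\begin{equation}\label{eq:cheb}
 \int_0^\infty r^\gamma w(r)\,e^{-r^2/2}\dd r
 \geq m_\gamma\int_0^\infty w(r)\,e^{-r^2/2}\dd r,
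\end{equation}
where
\[
 w(r)=\frac{b(\xi)}{\xi^{d-2}}\cdot(r\xi)^{d-2}\cdot
 \int_{\Sp^{d-2}}\cosh(r\,\bar v\cdot\omega)\dd\omega .
\]
As $r$ increases, $\xi$ decreases and $r\xi$ increases, so all three factors of
$w$ are nondecreasing. Now \eqref{eq:cheb} is Chebyshev's integral inequality.
Indeed, with $r_0=m_\gamma^{1/\gamma}$ we have
\[
 (r^\gamma-m_\gamma)\,w(r)\geq(r^\gamma-m_\gamma)\,w(r_0)
 \qquad\text{for all }r>0,
\]
and by \eqref{eq:m} the right side integrates to zero against
$e^{-r^2/2}\dd r$.
\end{proof}

\subsection{Conclusion of the proof and examples}

\begin{proof}[Proof of Theorem \ref{main}]
The Maxwellian case is Theorem \ref{th:max}. For hard potentials take
$b=c_d\xi^{d-2}$. Under $b(\xi)\dd n$ the variable $\xi$ has density proportional
to $\xi^{d-2}(1-\xi^2)^{(d-3)/2}$. Thus $t=\xi^2$ has density proportional to
$(t(1-t))^{(d-3)/2}$, which is symmetric about $1/2$, and so $\gamma_b=1/2$.
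Proposition \ref{prop:comp} and Theorem \ref{th:max} give
\[
 \D_B(f)\geq m_\gamma\theta^{\gamma/2}\,\D_b(f)
 \geq\tfrac12m_\gamma\theta^{\gamma/2}\,\HH(f|M).\qedhere
\]
\end{proof}

\begin{exa}[Hard spheres]
For $d=3$ and $\gamma=1$ we have $m_1=\sqrt{2/\pi}$, so
$\lambda=\sqrt{\theta/(2\pi)}\approx0.399\sqrt\theta$. The value obtained in
\cite{BCL} is $\sqrt\theta/4$.
\end{exa}

\begin{exa}[Grazing collisions]
Let $d=3$ and $0<\epsilon\leq1$. The normalized kernels
$b_\epsilon(\xi)=(2\pi\epsilon^2)^{-1}\xi\,\mathbf 1_{[0,\epsilon]}(\xi)$ are
treated by a separate argument in \cite[Section 5]{BCL}. They satisfy the
hypothesis of Proposition \ref{prop:comp}, and
$\gamma_{b_\epsilon}=\epsilon^2/2$. For $B=|q|\,b_\epsilon(\xi)$ we therefore
obtain $\D_B(f)\geq\epsilon^2\sqrt{\theta/(2\pi)}\,\HH(f|M)$.
\end{exa}

\begin{rem}
Since $\D_B$ is increasing in $B$, these bounds pass to every larger kernel,
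with or without angular cut-off.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BM} C.~Baranger and C.~Mouhot, Explicit spectral gap estimates for the
linearized Boltzmann and Landau operators with hard potentials, \emph{Rev. Mat.
Iberoam.} 21 (2005), 819--841.

\bibitem{BCL} M.~Bisi, J.~A.~Ca\~nizo and B.~Lods, Entropy dissipation estimates
for the linear Boltzmann operator, \emph{J. Funct. Anal.} 269 (2015),
1028--1069; arXiv:1405.0366.

\bibitem{Bob} A.~V.~Bobylev, The theory of the nonlinear spatially uniform
Boltzmann equation for Maxwell molecules, \emph{Soviet Sci. Rev. Sect. C Math.
Phys. Rev.} 7 (1988), 111--233.

\bibitem{BGLR} F.~Bonetto, A.~Geisinger, M.~Loss and T.~Ried, Entropy decay for
the Kac evolution, \emph{Comm. Math. Phys.} 363 (2018), 847--875.

\bibitem{BLV} F.~Bonetto, M.~Loss and R.~Vaidyanathan, The Kac model coupled to a
thermostat, \emph{J. Stat. Phys.} 156 (2014), 647--667.

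\bibitem{CEL} J.~A.~Ca\~nizo, A.~Einav and B.~Lods, On the rate of convergence to
equilibrium for the linear Boltzmann equation with soft potentials, \emph{J.
Math. Anal. Appl.} 462 (2018), 801--839.

\bibitem{Gross} L.~Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.}
97 (1975), 1061--1083.

\bibitem{Han} T.~S.~Han, Nonnegative entropy measures of multivariate symmetric
correlations, \emph{Information and Control} 36 (1978), 133--156.

\bibitem{Hau} L.~Hauger, Decay of entropy and information for multidimensional
Kac models, arXiv:2301.09592.

\bibitem{LMT} B.~Lods, C.~Mouhot and G.~Toscani, Relaxation rate, diffusion
approximation and Fick's law for inelastic scattering Boltzmann models,
\emph{Kinet. Relat. Models} 1 (2008), 223--248.

\bibitem{MT} D.~Matthes and G.~Toscani, Variation on a theme by Bobyl\"ev and
Villani, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 107--110.

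\bibitem{Stam} A.~J.~Stam, Some inequalities satisfied by the quantities of
information of Fisher and Shannon, \emph{Information and Control} 2 (1959),
101--112.

\bibitem{V} C.~Villani, Fisher information estimates for Boltzmann's collision
operator, \emph{J. Math. Pures Appl.} 77 (1998), 821--837.

\end{thebibliography}

\end{document}
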